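\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ihi}{I_{\mathrm{high}}}
\newcommand{\Ilo}{I_{\mathrm{low}}}

\title{A Short Proof of Gunby's Upper Tail Theorems for Sparse Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How unlikely is it that a sparse random regular graph has a constant factor more copies of a fixed graph $K$ than usual? Gunby answered this question up to a logarithmic factor in the exponent for every $K$, and asymptotically for most $K$. He also showed that $K_{2,4}$ with an added edge has an anomalous rate. We give a short, self-contained proof of these three results, in a range of densities that contains the original one. The entropy chain rule and a degree-balancing argument take the place of nonlinear large deviation theory, switching estimates and Janson's inequality. The variational problem is solved using only half-integral fractional matchings and Cauchy--Schwarz.
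\end{abstract}

\maketitle

\section{Introduction}

Let $G_n^d$ be a uniformly random $d$-regular graph on $[n]$, and let $p=d/n$. When $d$ is large enough, a fixed graph $K$ has about $p^{e(K)}n^{v(K)}$ homomorphisms into $G_n^d$. How small is the chance of seeing $1+\delta$ times as many? And how much machinery does it take to find out?

\subsection{Earlier Work on $G(n,p)$}
For the binomial random graph, Chatterjee and Varadhan \cite{CV} expressed the upper tail at constant $p$ through an entropy minimization problem. This reduction was extended to polynomially small $p$ by Chatterjee and Dembo \cite{CDe}, and improved by Eldan \cite{E} and by Cook and Dembo \cite{CD}, among others. The minimization problem was solved for $p\to0$ by Lubetzky and Zhao \cite{LZ} for cliques, and by Bhattacharya, Ganguly, Lubetzky, and Zhao \cite{BGLZ} in general. Much sparser graphs are reached by the moment method of Harel, Mousset, and Samotij \cite{HMS}; see also \cite{BB,CHMS}.

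\subsection{Earlier Work on $G_n^d$}
Bhattacharya and Dembo \cite{BD} found the asymptotic rate for $G_n^d$ when the $2$-core of $K$ is regular. Recently Basak and Karmakar \cite{BK} treated copies of connected regular graphs in almost the whole sparse range.

General graphs $K$ are the subject of Gunby's paper \cite{G}. He identified an exponent $\gamma(K)$ for which the rate, meaning minus the logarithm of the probability, is of order between $n^2p^{2+\gamma(K)}$ and $n^2p^{2+\gamma(K)}\log(1/p)$. He found its asymptotics for a class of graphs that includes all those of average degree above $4$. He also exhibited a graph whose rate lies strictly between the two bounds. His proof adapts the covering argument of \cite{CD} for one direction. For the other it combines switchings, changes of measure and Janson's inequality, under a list of ten conditions on a graphon. The variational problem is solved with a strengthened form of the generalized H\"older inequality. We know of no other proof for general $K$.

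\subsection{Results}
We reprove the three main theorems of \cite{G}, with the same constants. The statements are Theorems \ref{thm:gap}, \ref{thm:constant}, and \ref{thm:K0} below. The contribution of this paper is the proof, although the range of $p$ also widens a little. Beyond elementary inequalities, we use only the Azuma--Hoeffding inequality, linear programming duality, and the half-integrality of fractional matchings and vertex covers. No result of \cite{G}, \cite{BD} or \cite{CD} is assumed.

\subsection{Ideas}
We keep the usual two steps: solving a variational problem, and relating it to the tail probability.

\subsubsection{The Variational Problem}
The outline here is Gunby's. The constructions, the expansion around the constant $p$, the use of complementary slackness, and the estimate that rules out invalid sets all come from \cite{G}. The choice of a degree threshold by pigeonhole goes back to \cite{BGLZ}.

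The simplification is to use only extreme points of the fractional matching polytope. These consist of disjoint edges and odd cycles, so the counting inequality we need reduces to Cauchy--Schwarz, as in the classical bounds of \cite{A,JOR}. Fractional edge covers are no longer needed. Bad edges also acquire a simple meaning: an edge that is not bad can be placed on a cycle or left out, and in either case small weights on it contribute nothing. This one observation serves both sharp theorems.

\subsubsection{The Tail Probability}
For the upper bound, condition on the tail event and reveal the pairs of vertices one at a time. Let $W(e)$ be the conditional probability that $e$ is an edge, just before it is revealed. By the chain rule, the expected entropy of $W$ equals minus the logarithm of the probability of the event in $G(n,p)$. Since $G-W$ is a martingale difference sequence, $G$ and $W$ have nearly the same subgraph counts. Dupuis and Medvedev \cite{DM} used this device for dense random graphs, and related entropy arguments appear in \cite{Aug,KS,KP}. We observe that, combined with a counting lemma in the style of \cite{CFZ,CD}, it is already strong enough for the whole range of \cite{G}.

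For the lower bound, we sample edges independently from a block model. Among graphs with given edge counts in the blocks, no degree sequence is more common than the regular one. This is a block version of a known majorization principle \cite{Ber}. Regularity therefore costs only $O(n\log n)$ in the exponent, and the same concentration estimate and counting lemma finish the argument.

\begin{conventions}
Asymptotic notation refers to $n\to\infty$, with $K$ and $\delta$ fixed, and $dn$ is always even. We write $a\lesssim b$ for $a=O(b)$ and $a\ll b$ for $a=o(b)$. The graph $K$ and its subgraphs have no isolated vertices, so a subgraph is the same as a set of edges. The empty subgraph is allowed. Throughout,
\[L:=\log\frac1p,\qquad R:=L^{2/3}(\log L)^{1/3}.\]
\end{conventions}

\section{Main Theorems}

We begin with the definitions from \cite{G}. A \emph{fractional vertex cover} of $H$ gives the vertices weights $c_u\geq0$ with $c_u+c_{u'}\geq1$ on every edge $uu'$. A \emph{fractional matching} gives the edges nonnegative weights whose sum at each vertex is at most $1$. By duality, the minimum total weight of the former equals the maximum total weight of the latter. Denote this value by $c(H)$.

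\begin{definition}
Let
\[\gamma(K):=\max_{\emptyset\neq H\subseteq K}\frac{e(H)-v(H)}{c(H)}.\]
A subgraph $H\subseteq K$ is \emph{contributing} if it has no vertex of degree $1$ and $e(H)=v(H)+\gamma(K)c(H)$. In particular, the empty graph is contributing. An edge of $H$ is \emph{bad} if it has weight $1$ in all maximum fractional matchings of $H$.
\end{definition}

\begin{definition}
A set $A\subseteq V(H)$ is \emph{valid} if it is the set of vertices of weight $1$ in some minimum fractional vertex cover with values in $\{0,\frac12,1\}$. Put
\[P_K(z,w):=\sum_{H\subseteq K\text{ contributing}}\ \sum_{A\subseteq V(H)\text{ valid}}z^{|A|}w^{c(H)-|A|},\qquad
\rho(K,\delta):=\min_{\substack{z,w\geq0\\ P_K(z,w)\geq1+\delta}}\left(z+\frac w2\right).\]
\end{definition}

The quantity to be estimated is
\[\Psi:=-\log\Pr\left[\Hom(K,G_n^d)\geq(1+\delta)p^{e(K)}n^{v(K)}\right],\]
where $\delta>0$ is fixed and $p=d/n$ satisfies
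\begin{equation}\label{eq:range}
(n^{-1}\log n)^{\frac1{2e(K)-v(K)+1}}\ll p\ll1.
\end{equation}

\begin{thm}\label{thm:gap}
If $K$ is not a forest and \eqref{eq:range} holds, then
\[n^2p^{2+\gamma(K)}\lesssim\Psi\lesssim n^2p^{2+\gamma(K)}L.\]
If moreover the $2$-core of $K$ is not a disjoint union of cycles, then $\Psi\leq(1+o(1))\rho(K,\delta)n^2p^{2+\gamma(K)}L$.
\end{thm}

\begin{thm}\label{thm:constant}
Suppose that $K$ is not a forest, that its $2$-core is not a disjoint union of cycles, and that no contributing subgraph of $K$ has a bad edge. If \eqref{eq:range} holds, then
\[\Psi=(1+o(1))\rho(K,\delta)n^2p^{2+\gamma(K)}\log\frac1p.\]
\end{thm}

\begin{thm}\label{thm:K0}
Let $K=K_0$ be $K_{2,4}$ together with one edge inside its part of size four. If $(n^{-1}\log n)^{1/13}\ll p\ll1$, then
\[\Psi=(1+o(1))\frac{(18\delta)^{1/3}}2n^2p^3\left(\log\frac1p\right)^{2/3}\left(\log\log\frac1p\right)^{1/3}.\]
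\end{thm}

\begin{remark}
In \cite{G} these are Theorem 2.3 with Corollary 2.5, Theorem 2.7, and Theorem 2.9. They are stated there with $2e(K)-2-\gamma(K)$ in place of $2e(K)-v(K)+1$. To compare the ranges, take a minimum fractional vertex cover of $H\subseteq K$. Then $e(H)\leq\sum_uc_u\deg_Hu\leq(v(K)-1)c(H)$. The constant cover $\frac12$ gives $v(H)\geq2c(H)$. Hence
\begin{equation}\label{eq:gamma}
\gamma(K)\leq v(K)-3,
\end{equation}
and \eqref{eq:range} contains the range of \cite{G}.
\end{remark}

In Section \ref{sec:main} we will replace $K$ by its $2$-core. Until then we work in the following setting.

\begin{setup}\label{setup}
The graph $K$ is nonempty with minimum degree at least $2$, $\delta>0$ is fixed, and \eqref{eq:range} holds. Write $\gamma=\gamma(K)$. As $e(K)\geq v(K)$, we have $\gamma\geq0$, with equality exactly when $K$ is a disjoint union of cycles. By \eqref{eq:gamma} we also have $2e(K)-v(K)+1\geq4+\gamma$, so
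\begin{equation}\label{eq:room}
n^{-1}\log n\ll p^{4+\gamma}.
\end{equation}
\end{setup}

\begin{definition}
Norms and averages of functions on $[n]$ or $[n]^2$ are taken with respect to the uniform probability measure. For a symmetric function $W$ on $[n]^2$, let $\deg_W(x):=\E_{x'}W(x,x')$ and
\[\tau(H,W):=p^{-e(H)}\,\E\prod_{uu'\in E(H)}W(x_u,x_{u'}),\]
where the $x_u\in[n]$ are independent and uniform.

A \emph{weighted graph} is a symmetric $W:[n]^2\to[0,1]$ that vanishes on the diagonal. Its \emph{entropy} is $I_p(W):=\E\, I_p(W(x,x'))$, where $I_p(q):=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$. It is \emph{nearly regular} if $|\deg_W(x)-p|\leq p^2$ for all $x$.

Given a partition of $[n]$ into classes, a \emph{block} is the set of unordered pairs inside one class or between two classes. A \emph{template} is a weighted graph with all row sums equal to $d$ that, for some partition into $O(1)$ classes, is constant on each block and has an integer sum on each block.
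\end{definition}

We identify a graph $G$ on $[n]$ with its adjacency matrix, so the tail event is $\tau(K,G)\geq1+\delta$. The next two theorems reduce its probability to a variational problem.

\begin{thm}\label{thm:ldpupper}
Under Setup \ref{setup}, if $\Psi<\infty$, then there is a nearly regular weighted graph $W$ with $\tau(K,W)\geq1+\delta-o(1)$ and
\[\frac{n^2}2I_p(W)\leq(1+o(1))\Psi+O(n\log n).\]
\end{thm}

\begin{thm}\label{thm:ldplower}
Under Setup \ref{setup}, if $W=W(n)$ is a template with $\liminf\tau(K,W)>1+\delta$, then
\[\Psi\leq\frac{n^2}2I_p(W)+O(n\log n).\]
\end{thm}

The variational problem is bounded from the two sides as follows.

\begin{thm}\label{thm:varupper}
Under Setup \ref{setup}, in each of the following cases there is a template $W$ with $\tau(K,W)\geq1+\delta-o(1)$ and the stated entropy.
\begin{enumerate}
\item[(a)] If $\gamma=0$, then $I_p(W)\lesssim p^2L$.
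\item[(b)] If $\gamma>0$, then $I_p(W)\leq(2+o(1))\rho(K,\delta)p^{2+\gamma}L$.
\item[(c)] If $K=K_0$, then $I_p(W)\leq(1+o(1))(18\delta)^{1/3}p^3R$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:varlower}
Under Setup \ref{setup}, let $W$ be a nearly regular weighted graph with $\tau(K,W)\geq1+\delta-o(1)$.
\begin{enumerate}
\item[(a)] We have $I_p(W)\gtrsim p^{2+\gamma}$.
\item[(b)] If $\gamma>0$, no contributing subgraph has a bad edge, and $I_p(W)\lesssim p^{2+\gamma}L$, then $I_p(W)\geq(2-o(1))\rho(K,\delta)p^{2+\gamma}L$.
\item[(c)] If $K=K_0$ and $I_p(W)\lesssim p^3R$, then $I_p(W)\geq(1-o(1))(18\delta)^{1/3}p^3R$.
\end{enumerate}
\end{thm}

Section \ref{sec:constructions} proves Theorem \ref{thm:varupper}. Sections \ref{sec:prelim}, \ref{sec:hub}, and \ref{sec:K0} prove the three parts of Theorem \ref{thm:varlower} in turn. Section \ref{sec:ldp} proves Theorems \ref{thm:ldpupper} and \ref{thm:ldplower}, and can be read independently of those sections. Section \ref{sec:main} puts the pieces together.

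\section{Templates and Upper Bounds}\label{sec:constructions}

We first record the basic properties of $\rho$. We use the standard fact that every graph has a minimum fractional vertex cover with values in $\{0,\frac12,1\}$ \cite[Theorem 64.11]{Sch}.

\begin{lemma}\label{lem:rho}
Let $K$ be any graph with $\gamma(K)>0$. Then $K$ has a nonempty contributing subgraph, and $\rho(K,\delta)$ is positive, finite and continuous in $\delta>0$.
\end{lemma}

\begin{proof}
Deleting a pendant edge does not decrease $e(H)-v(H)$ and does not increase $c(H)$. So a smallest subgraph attaining $\gamma(K)$ is contributing, and it has a valid set by the fact above. Thus $P_K-1$ is a nonempty sum of monomials, each of total degree $c(H)\geq1$. This gives $0<\rho<\infty$. Scaling $z$ and $w$ by $s\geq1$ gives $\rho(K,\delta)\leq\rho(K,s\delta)\leq s\rho(K,\delta)$, and continuity follows.
\end{proof}

We will bound entropies, for $p\leq\frac12$, by
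\begin{equation}\label{eq:Iupper}
I_p(q)\leq q\log\frac qp\quad(q\geq p),\qquad I_p(q)\leq2|q-p|\quad(q\leq2p).
\end{equation}
The first is immediate. The second holds because $\log t\leq t-1$ gives $I_p(q)\leq(q-p)^2/(p(1-p))$.

Parts (b) and (c) of Theorem \ref{thm:varupper} use one construction, with parameters $z,w,y$. For (b), let $(z,w)$ attain $\rho(K,\delta)$ and let $y=1$. For (c), where $\gamma=1$ by Lemma \ref{lem:K0} below, put $\kappa=(18\delta)^{1/3}$ and
\begin{equation}\label{eq:K0parameters}
z=\frac{\kappa R}{3L},\qquad w=0,\qquad y=\frac{\kappa R}{2\log L}.
\end{equation}

Take a set $D$ of $d+1$ vertices and let $Y=[n]\setminus D$. Partition $D$ into a hub $S$, a clique $T$ and a remainder $Z$, with
\[|S|=\lceil zp^{1+\gamma}n\rceil,\qquad|T|=\lceil\sqrt w\,p^{1+\gamma/2}n\rceil.\]
Both sizes are $o(d)$. By \eqref{eq:room}, each is either $0$ or tends to infinity. Define $W$ as follows.
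\begin{itemize}
\item On pairs in $D$ that meet $S$ or lie inside $T$, let $W=1$.
\item On each of the other blocks in $D$, let $W$ be the least constant that is at least $yp$ and has an integer sum. This constant is $yp+O(1/d)=(1+o(1))yp$.
\item For $x\in D$, spread the missing weight $d-\sum_{x'\in D}W(x,x')$ evenly over $Y$.
\item On pairs inside $Y$, let $W$ be the constant that makes the remaining row sums equal to $d$.
\end{itemize}
Then $W=0$ between $S$ and $Y$. Every vertex outside $S$ sends weight $o(d)$ to $D$, so $W=(1+o(1))p$ on all other blocks involving $Y$. The blocks between $D$ and $Y$ have integer sums, because the row sums and the block sums in $D$ are integers. The block inside $Y$ then has an integer sum, because the total weight is $dn/2$. So $W$ is a template.

\begin{lemma}\label{lem:cost}
We have $I_p(W)\leq(1+o(1))\left((2z+w)p^{2+\gamma}L+p^3y\log y\right)+O\left(p^3(y-1)+1/n\right)$.
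\end{lemma}

\begin{proof}
We sum $I_p(W(x,x'))$ over ordered pairs. At most $(1+o(1))(2z+w)n^2p^{2+\gamma}$ pairs have weight $1$, and each costs $L$. By \eqref{eq:Iupper}, the other pairs in $D^2$ cost at most $(1+o(1))d^2yp\log y+O(n)$, where the error term covers the rounding and the diagonal.

Let $U=W-p$. Its row sums vanish, and each row is constant on $Y$ away from the diagonal. Hence $\sum_{x'\in Y}|U(x,x')|$ is at most $\sum_{x'\in D}|U(x,x')|$ for $x\in D$, and at most this sum plus $2p$ for $x\in Y$. It follows that
\[\sum_{[n]^2\setminus D^2}|U|\leq3\sum_{D^2}|U|+2np\lesssim(z+w)n^2p^{2+\gamma}+(y-1)n^2p^3+n.\]
Outside $D^2$ we have $W\leq2p$, so each pair there costs at most $2|U|$. Divide by $n^2$ to finish.
\end{proof}

\begin{lemma}\label{lem:gain}
In case (b), $\tau(K,W)\geq P_K(z,w)-o(1)$.
\end{lemma}

\begin{proof}
Let $H$ be contributing and $A\subseteq V(H)$ valid. Fix a corresponding cover, with weights $1,\frac12,0$ on $A,B,C$ respectively, so that $|A|+|B|/2=c(H)$. Let $N$ be the set of $K$-neighbors of $A$ outside $V(H)$. Consider the injective maps that send $A$ to $S$, $B$ to $T$, $C\cup N$ to $Z$, and all other vertices of $K$ to $Y$. Their proportion among all maps is
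\[(1-o(1))z^{|A|}w^{|B|/2}p^{v(H)+\gamma c(H)+|N|}=(1-o(1))z^{|A|}w^{c(H)-|A|}p^{e(H)+|N|}.\]
Such a map gives weight $1$ to all edges of $H$, and to at least $|N|$ edges between $A$ and $N$. No edge goes between $S$ and $Y$, so every edge has weight at least $(1-o(1))p$. These maps therefore contribute at least $(1-o(1))z^{|A|}w^{c(H)-|A|}$ to $\tau(K,W)$.

It remains to see that no map is counted twice. A map determines $A$ and $B$. Suppose that contributing graphs $H$ and $H'$ give the same $A$ and $B$, with $H'\not\subseteq H$. The same weights cover $H\cup H'$, so $c(H\cup H')\leq c(H)$. The vertices of $H'$ outside $H$ have weight $0$, so they are pairwise nonadjacent in $H'$, and each has degree at least $2$. Thus adding $H'$ to $H$ adds more edges than vertices. Then $e(H\cup H')-v(H\cup H')>\gamma c(H)\geq\gamma c(H\cup H')$, contrary to the definition of $\gamma$.
\end{proof}

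\begin{proof}[Proof of Theorem \ref{thm:varupper}]
Part (b) follows from the last two lemmas and \eqref{eq:room}.

For (c), the maps into $Y$ contribute $1-o(1)$ to $\tau(K_0,W)$. The maps that send the two vertices of degree $4$ to $S$ and the others to $Z$ contribute $(1+o(1))p^{-9}(zp^2)^2p^4\cdot yp=(1+o(1))z^2y$. By \eqref{eq:K0parameters} we have $z^2y=\delta$, $2zL=\frac23\kappa R$ and $y\log y=(\frac13+o(1))\kappa R$. Lemma \ref{lem:cost} gives the entropy bound.

For (a), take $m=\lceil1+\delta\rceil$ disjoint cliques on $d+1$ vertices. On pairs of the remaining vertices put the constant $p+O(p^2)$ that makes the row sums $d$, and put $0$ elsewhere. This is a template, and its entropy is $O(p^2L)$ by \eqref{eq:Iupper}. Since $e(K)=v(K)$, each clique contributes $1-o(1)$ to $\tau(K,W)$.
\end{proof}

\section{Preliminaries for the Lower Bounds}\label{sec:prelim}

We use the following classical fact \cite{Bal,LP}. Every extreme point of the polytope of fractional matchings of a graph is supported on a vertex-disjoint union of single edges, of weight $1$, and odd cycles, whose edges have weight $\frac12$. Call a maximum fractional matching of this form a \emph{frame}.

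A frame of $H$ covers exactly $2c(H)$ vertices, so $2c(H)$ is an integer. Every maximum fractional matching is a convex combination of frames. In particular, an edge that is not bad has weight $0$ or $\frac12$ in some frame.

\begin{lemma}\label{lem:frame}
Let $(\mu_e)$ be a frame of $H$. For each edge $e$, let $f_e:[n]^2\to[0,1]$ be a function, not necessarily symmetric, whose row and column averages are at most $\Delta$. Then
\[\E\prod_{uu'\in E(H)}f_{uu'}(x_u,x_{u'})\leq\Delta^{v(H)-2c(H)}\prod_{\mu_e=1}\|f_e\|_1\prod_{\mu_e=1/2}\|f_e\|_2\leq\Delta^{v(H)-2c(H)}\prod_e\|f_e\|_1^{\mu_e}.\]
\end{lemma}

\begin{proof}
By maximality, no two uncovered vertices are adjacent. Keep the edges of the frame and one edge at each uncovered vertex, and bound all other factors by $1$. Averaging over an uncovered vertex gives a factor of at most $\Delta$. What remains splits over the components of the frame. A single edge gives $\|f_e\|_1$. A cycle gives the normalized trace of a product of matrices, which is at most $\prod\|f_e\|_2$ by Cauchy--Schwarz. Finally, $\|f_e\|_2^2\leq\|f_e\|_1$.
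\end{proof}

In particular, let $h:[n]^2\to[0,1]$ be symmetric with $\deg_h\leq3p$. Then every $H\subseteq K$ satisfies
\begin{equation}\label{eq:frame}
\tau(H,h)\lesssim p^{\sigma(H)}\left(\frac{\|h\|_1}{p^{2+\gamma}}\right)^{c(H)},\qquad\text{where }\sigma(H):=v(H)+\gamma c(H)-e(H)\geq0.
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $p\leq\frac12$ and $q\in[0,1]$.
\begin{enumerate}
\item If $0<\epsilon\leq1$ and $|q-p|\geq\epsilon p$, then $I_p(q)\geq\epsilon|q-p|/4$.
\item For every $t>0$, we have $q\log t\leq I_p(q)+pt$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $I_p(p)=I_p'(p)=0$ and $I_p''\geq1/(2p)$ on $(0,2p)$. So $I_p(p\pm\epsilon p)\geq\epsilon^2p/4$, and (1) follows by convexity. For (2), apply $a\log(a/b)\geq a-b$ to $(a,b)=(q,pt)$ and to $(a,b)=(1-q,1-p)$, and add.
\end{proof}

Let $W$ be nearly regular, let $U=W-p$, and for $0<\epsilon\leq1$ put
\[h_\epsilon:=|U|\,\one_{|U|>\epsilon p}.\]
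Then $\deg_{h_\epsilon}\leq3p$, and $\|h_\epsilon\|_1\leq4I_p(W)/\epsilon$ by Lemma \ref{lem:entropy}. Expand the product using $p+|U|\leq(1+\epsilon)p+h_\epsilon$, and apply \eqref{eq:frame} to each term. For every $H\subseteq K$ this gives
\begin{equation}\label{eq:crude}
\tau(H,p+|U|)\leq(1+\epsilon)^{e(H)}+O\left(\sum_{\emptyset\neq H'\subseteq H}\left(\frac{I_p(W)}{\epsilon p^{2+\gamma}}\right)^{c(H')}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:varlower}(a)]
Fix $\epsilon$ with $(1+\epsilon)^{e(K)}\leq1+\delta/2$. Since $W\leq p+|U|$, the left side of \eqref{eq:crude} for $H=K$ is at least $1+\delta-o(1)$. So the sum on the right is bounded away from $0$, which means that $I_p(W)\gtrsim p^{2+\gamma}$.
\end{proof}

\section{High Values and the Hub}\label{sec:hub}

This section and the next share the following assumptions.

\begin{setup}\label{setup2}
In addition to Setup \ref{setup}, suppose that $\gamma>0$ and that $W$ is nearly regular, with $\tau(K,W)\geq1+\delta-o(1)$ and $I_p(W)\lesssim p^{2+\gamma}L$. Put
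\[\epsilon:=\exp(-L^{1/3}),\qquad\theta:=\exp(-L^{2/3}).\]
In the list $1/L,\epsilon,\theta,p$, each term is smaller than every fixed power of the one before it. Let $U=W-p$, and split $h:=h_\epsilon$ into its high and low parts
\[f:=h\,\one_{h>\theta},\qquad g:=h\,\one_{h\leq\theta}.\]
Write $I_p(W)=\Ihi+\Ilo$, where $\Ihi$ is the contribution of the pairs with $f>0$.
\end{setup}

We have $\|h\|_1\leq4I_p(W)/\epsilon\leq p^{2+\gamma}\epsilon^{-2}$. Since $U\geq-p>-\theta$, wherever $f>0$ we have $\theta<f\leq W$. At such a pair, Lemma \ref{lem:entropy}(2) with $t=\theta/p$ gives $(L-L^{2/3}-1)W\leq I_p(W(x,x'))$. Therefore
\begin{equation}\label{eq:f}
\deg_f\leq p+p^2,\qquad\|f\|_1\leq(1+o(1))\frac{\Ihi}L\lesssim p^{2+\gamma}.
\end{equation}

\subsection{Discarding Low Values}
For a contributing $H$, define $\tau^*(H)$ in the same way as $\tau(H,f)$, but with $h$ in place of $f$ on the bad edges of $H$.

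\begin{lemma}\label{lem:reduce}
Under Setup \ref{setup2}, $\displaystyle\sum_{H\text{ contributing}}\tau^*(H)\geq1+\delta-o(1)$.
\end{lemma}

\begin{proof}
Expanding $W=p+U$ gives $\tau(K,W)=\sum_{H\subseteq K}\tau(H,U)$. By \eqref{eq:crude}, applied with the value $1$ in place of $\epsilon$, we have $\tau(H,|U|)\leq L^{O(1)}$ for all $H\subseteq K$.

Suppose $H$ has a vertex of degree $1$, lying on the edge $e$. Averaging over this vertex first and using $|\deg_U|\leq p^2$, we get $|\tau(H,U)|\leq p\,\tau(H-e,|U|)=o(1)$.

For any other $H$, replace $|U|$ by $h$ one edge at a time. Since $0\leq|U|-h\leq\epsilon p$,
\[\tau(H,U)\leq\tau(H,h)+\epsilon\sum_{e\in E(H)}\tau(H-e,|U|)=\tau(H,h)+o(1).\]
If $H$ is not contributing, then $\sigma(H)>0$, and \eqref{eq:frame} gives $\tau(H,h)\lesssim p^{\sigma(H)}\epsilon^{-2c(H)}=o(1)$.

Now let $H$ be contributing. The difference $\tau(H,h)-\tau^*(H)$ is at most the sum, over the edges $e$ that are not bad, of the normalized count with $g$ on $e$ and $h$ on all other edges. Given $e$, choose a frame with $\mu_e\leq\frac12$. If $\mu_e=\frac12$, use Lemma \ref{lem:frame} and $\|g\|_2\leq(\theta\|h\|_1)^{1/2}$. If $\mu_e=0$, bound $g$ by $\theta$ and apply Lemma \ref{lem:frame} to $H-e$. This graph has the same vertices and the same frame as $H$, because $H$ has minimum degree at least $2$. In both cases the count is $O(\sqrt\theta\,\epsilon^{-2c(H)})=o(1)$.
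\end{proof}

\subsection{Choosing the Hub}

\begin{lemma}\label{lem:hub}
Under Setup \ref{setup2}, there are $z,w\geq0$ with $(2z+w)p^{2+\gamma}\leq\|f\|_1$ and
\[\sum_{H\text{ contributing}}\tau(H,f)\leq P_K(z,w)+o(1).\]
\end{lemma}

\begin{proof}
The left side is a sum of nonnegative terms, one for each contributing $H$ and each map $(x_u)$ from $V(H)$ to $[n]$. Its total is $O(1)$ by \eqref{eq:frame} and \eqref{eq:f}.

Let $k=v(K)$, and put $b_j=L^{-k^j}$ for $0\leq j\leq\log\log L$. The intervals $[b_j^kp,b_jp)$ are disjoint, and the degrees $\deg_f(x_u)$ of a single map meet at most $k$ of them. So for some $b=b_j$, the maps with a degree in $[b^kp,bp)$ contribute $O(1/\log\log L)=o(1)$. Note that $b=o(1)$ and $b=p^{o(1)}$. Define
\[S:=\{x:\deg_f(x)\geq bp\},\qquad S':=\{x:\deg_f(x)<b^kp\},\]
\[z:=p^{-2-\gamma}\|f\one_{S\times S'}\|_1,\qquad w:=p^{-2-\gamma}\|f\one_{S'\times S'}\|_1.\]
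By symmetry $(2z+w)p^{2+\gamma}\leq\|f\|_1$, so $z,w=O(1)$. For $A\subseteq V(H)$, let $\tau_A(H)$ be the contribution of the maps that send $A$ to $S$ and the other vertices to $S'$. It suffices to show that $\tau_A(H)\leq(1+o(1))z^{|A|}w^{c(H)-|A|}$ when $A$ is valid, and that $\tau_A(H)=o(1)$ otherwise.

\emph{Valid sets.} Take a minimum cover with weights $1,\frac12,0$ on $A,B,C$, and take any frame $(\mu_e)$. By complementary slackness, the frame covers $A\cup B$, and it uses only edges whose two cover weights sum to $1$. It therefore consists of edges from $A$ to $C$, of total weight $|A|$, and edges inside $B$, of total weight $c(H)-|A|$. Apply Lemma \ref{lem:frame} with $\Delta=p+p^2$, restricting $f$ on each edge to the sets prescribed for its ends. This gives
\[\tau_A(H)\leq(1+o(1))p^{v(H)-2c(H)-e(H)}(zp^{2+\gamma})^{|A|}(wp^{2+\gamma})^{c(H)-|A|}=(1+o(1))z^{|A|}w^{c(H)-|A|}.\]

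\emph{Other sets.} Let $H'$ consist of the edges of $H$ that avoid $A$, and let $C=V(H)\setminus(A\cup V(H'))$. Put
\[\alpha:=|A|+c(H')-c(H),\qquad\beta:=v(H')-2c(H').\]
A cover of $H'$ extends to $H$ with weight $1$ on $A$ and $0$ on $C$, so $\alpha\geq0$. Also $\beta$ is a nonnegative integer. If $\alpha=\beta=0$, then the weights $1,\frac12,0$ on $A,V(H'),C$ form a minimum cover, and $A$ is valid. So $\alpha>0$ or $\beta\geq1$.

Keep the edges of $H'$ and one edge from each vertex of $C$ to $A$, and bound the other factors by $1$. Each vertex of $C$ gives a factor $O(p)$. Each vertex of $A$ then gives a factor $|S|/n\leq\|f\|_1/(bp)\lesssim p^{1+\gamma}/b$. To $H'$ we apply Lemma \ref{lem:frame} with the function $f\one_{S'\times S'}$ and $\Delta=b^kp$. Using $e(H)=v(H)+\gamma c(H)$, we obtain
\[\tau_A(H)\lesssim p^{-e(H)}p^{|C|}\left(\frac{p^{1+\gamma}}b\right)^{|A|}(b^kp)^\beta p^{(2+\gamma)c(H')}=p^{\gamma\alpha}b^{k\beta-|A|}.\]
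If $\alpha>0$, this is $o(1)$ because $b=p^{o(1)}$. If $\beta\geq1$, then $|A|<k$, and it is at most $b=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varlower}(b)]
There are no bad edges, so $\tau^*(H)=\tau(H,f)$ for every contributing $H$. Lemmas \ref{lem:reduce} and \ref{lem:hub} give $P_K(z,w)\geq1+\delta-o(1)$. By Lemma \ref{lem:rho}, $2z+w\geq2\rho(K,\delta)-o(1)$. Now \eqref{eq:f} gives
\[I_p(W)\geq(1-o(1))L\|f\|_1\geq(2-o(1))\rho(K,\delta)p^{2+\gamma}L.\qedhere\]
\end{proof}

\section{The Graph $K_0$}\label{sec:K0}

Label the vertices of $K_0$ so that $u_1$ and $u_2$ are joined to each of $u_3,\ldots,u_6$, and the added edge is $u_3u_4$.

\begin{lemma}\label{lem:K0}
We have $\gamma(K_0)=1$, and the nonempty contributing subgraphs of $K_0$ are $K_{2,4}$ and $K_0$. No edge of either graph is bad, apart from $u_3u_4$.
\end{lemma}

\begin{proof}
Let $H\subseteq K_0$ be nonempty with $e(H)-v(H)\geq c(H)$. Then $H$ is neither a star nor a triangle, so it has two disjoint edges, and $e(H)\geq v(H)+2$. As $K_0$ contains no $K_4$, we have $v(H)\geq5$.

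If $v(H)=5$, then $H$ must be $K_0-u_5$ or $K_0-u_6$. These graphs have seven edges and contain a $5$-cycle, so $c(H)=\frac52>e(H)-v(H)$, a contradiction.

If $v(H)=6$, then $H$ misses at most one edge of $K_0$. The two perfect matchings of $K_0$ have only $u_3u_4$ in common. So either $H=K_{2,4}$, where $c(H)=2=e(H)-v(H)$, or $c(H)=3$, which forces $H=K_0$ and again gives equality.

The last claim follows from these two perfect matchings, and from the fact that $K_{2,4}$ has two disjoint matchings of size $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varlower}(c)]
Since $R\ll L$, Setup \ref{setup2} applies, and \eqref{eq:f} gives $\|f\|_1=o(p^3)$. By \eqref{eq:frame}, both $\tau(K_{2,4},f)$ and $\tau(K_0,f)$ are $o(1)$. So the only nonempty term that survives in Lemma \ref{lem:reduce} is the count of $K_0$ with $g$ on $u_3u_4$ and $f$ on the other edges. Given the images $x_1,x_2$ of $u_1,u_2$, put
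\[a(x):=f(x_1,x)f(x_2,x),\qquad Q:=\E_{x,x'}\left[a(x)a(x')g(x,x')\right].\]
Then Lemma \ref{lem:reduce} reads
\begin{equation}\label{eq:K0count}
(\delta-o(1))p^9\leq\E_{x_1,x_2}\left[\|a\|_1^2\,Q\right].
\end{equation}
Note that $\|a\|_1\leq\min(\deg_f(x_1),\deg_f(x_2))$, and hence $\|a\|_1^2\leq\deg_f(x_1)\deg_f(x_2)$.

We have $g\leq W+p$, and $f=0$ wherever $g>0$. So for $t\geq1$, Lemma \ref{lem:entropy}(2) gives the pointwise bound $g\log t\leq I_p(W(x,x'))\one_{f=0}+2pt$. Multiplying by $a(x)a(x')\leq1$ and averaging,
\begin{equation}\label{eq:Q}
Q\log t\leq\Ilo+2pt\|a\|_1^2.
\end{equation}

Let $S=\{x:\deg_f(x)\geq p^{5/4}\}$. If $x_1$ or $x_2$ lies outside $S$, then $\|a\|_1\leq p^{5/4}$, and \eqref{eq:Q} with $t=p^{-1/2}$ gives $Q\lesssim p^3R/L=o(p^3)$. Such pairs contribute $o(p^3)\|f\|_1^2=o(p^9)$ to \eqref{eq:K0count}.

If $x_1,x_2\in S$, we use \eqref{eq:Q} with $t=L^{2/3}$ and $\|a\|_1\leq2p$. Moreover $(|S|/n)^2\leq\|f\|_1^2p^{-5/2}=o(\|f\|_1)$, so by the symmetry of $f$,
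\[\E_x\left[\deg_f(x)\one_S(x)\right]\leq\frac{\|f\|_1+(|S|/n)^2}2\leq(1+o(1))\frac{\Ihi}{2L}.\]
Substitute these bounds into \eqref{eq:K0count} and use $r^2s\leq\frac4{27}(r+s)^3$ for $r,s\geq0$. We get
\[(\delta-o(1))p^9\leq\left(\frac{\Ihi}{2L}\right)^2\frac{\Ilo+8p^3L^{2/3}}{\frac23\log L}\leq\frac{\left(I_p(W)+8p^3L^{2/3}\right)^3}{18R^3}.\]
Since $L^{2/3}\ll R$, the result follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:ldpupper} and \ref{thm:ldplower}}\label{sec:ldp}

Let $\PP_p$ be the law of $G(n,p)$. For a weighted graph $W$, let $\PP_W$ be the law under which each pair $e$ is an edge with probability $W(e)$, independently. Put
\begin{equation}\label{eq:J}
J(W):=\sum_eI_p(W(e))=\frac{n^2}2I_p(W)-O(np),
\end{equation}
where the sum is over unordered pairs and the error term comes from the diagonal.

\subsection{Revealing the Edges}
Let $\eta:=2\sqrt{n^{-1}\log n}$, so that $\eta\ll p^2$ by \eqref{eq:room}. Say that $G$ is \emph{close} to $W$ if
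\[\Bigl|\sum_{x\in X,\,x'\in X'}(G-W)(x,x')\Bigr|\leq\eta n\sqrt{|X||X'|}\qquad\text{for all }X,X'\subseteq[n].\]

\begin{lemma}\label{lem:martingale}
Let $G$ be a random graph on $[n]$ with any distribution. Order the pairs, and let $W(e)$ be the conditional probability that $e$ is an edge, given the status of all earlier pairs. For large $n$, the graph $G$ is close to $W$ with probability at least $1-n^{-3n}$. Also, $|\deg_G(x)-\deg_W(x)|\leq\eta$ for all $x$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
For fixed coefficients $a_e\geq0$, the terms $a_e(G(e)-W(e))$ are martingale differences. Given the past, each lies in an interval of length $a_e$. The Azuma--Hoeffding inequality \cite{McD} gives
\[\Pr\Bigl[\Bigl|\sum_ea_e(G(e)-W(e))\Bigr|>s\Bigr]\leq2\exp\Bigl(-2s^2\Big/\sum_ea_e^2\Bigr).\]
For the sum over $X\times X'$, we have $a_e\leq2$ and $\sum a_e\leq|X||X'|$. The failure probability is thus at most $2\exp(-\eta^2n^2)=2n^{-4n}$, and there are $4^n$ choices of $(X,X')$. For a single row, $\sum a_e^2\leq n$ and $s=\eta n$ give a failure probability of at most $2n^{-8}$.
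\end{proof}

\begin{lemma}\label{lem:counting}
Under Setup \ref{setup}, if $G$ is close to $W$ and $\deg_G,\deg_W\leq2p$, then $|\tau(K,G)-\tau(K,W)|=o(1)$, uniformly in $G$ and $W$.
\end{lemma}

\begin{proof}
A function $a:[n]\to[0,1]$ is the average of the indicators of its level sets $\{a>s\}$, $s\in[0,1]$. So closeness and the concavity of the square root give, for any two such functions,
\[\left|\E\left[(G-W)(x,x')a(x)a'(x')\right]\right|\leq\eta\sqrt{\|a\|_1\|a'\|_1}.\]

Replace $G$ by $W$ one edge of $K$ at a time. The change at the edge $uu'$ is $p^{-e(K)}$ times the average of
\[(G-W)(x_u,x_{u'})\,a(x_u)\,a'(x_{u'})\,F.\]
Here $a$ is the product over the other edges at $u$, $a'$ is the product over the other edges at $u'$, and $F$ is the product over the remaining edges. All three depend on the images of the other vertices. Averaging first over $x_u,x_{u'}$ and then applying Cauchy--Schwarz bounds this average in absolute value by
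\[\eta\,\E\Bigl[F\sqrt{\|a\|_1\|a'\|_1}\Bigr]\leq\eta\sqrt{\E[F\|a\|_1]\;\E[F\|a'\|_1]}.\]
Now $\E[F\|a\|_1]$ is the density of $K-u'$, with $G$ or $W$ on each edge. Deleting $u'$ isolates no vertex, so $K-u'$ contains a forest with at least $(v(K)-1)/2$ edges. Keep only this forest and average over its leaves one by one. This gives $\E[F\|a\|_1]\leq(2p)^{(v(K)-1)/2}$, and the same holds for $a'$. The total change is therefore $O(\eta p^{-(2e(K)-v(K)+1)/2})$, which is $o(1)$ by \eqref{eq:range}.
\end{proof}

\subsection{Balancing the Degrees}
For a template $W$, let $\mathcal G_W$ be the set of graphs whose number of edges in each block equals the sum of $W$ on that block. Let $\mathcal R_W$ be the set of $d$-regular graphs in $\mathcal G_W$. Since $W$ is constant on blocks, $\PP_W$ is constant on $\mathcal G_W$. Multiplying the likelihood ratios of the blocks gives
\begin{equation}\label{eq:ratio}
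\PP_p(G)=\exp(-J(W))\,\PP_W(G)\qquad\text{for all }G\in\mathcal G_W.
\end{equation}

\begin{lemma}\label{lem:balance}
For a template $W$ and large $n$, we have $\PP_W(\mathcal R_W)\geq n^{-2n}$.
\end{lemma}

\begin{proof}
The edge counts of the blocks are $O(1)$ independent binomial variables. Each has an integer mean, which is therefore a most likely value. So $\PP_W(\mathcal G_W)\geq n^{-O(1)}$. There are at most $n^n$ degree sequences, so it suffices to show that none is more common in $\mathcal G_W$ than $(d,\ldots,d)$.

In a graph of $\mathcal G_W$, the average degree in each class is $d$. If its degree sequence $(d_x)$ is not constant, then some class contains vertices $x,x'$ with $d_x>d>d_{x'}$. We claim that the sequence obtained by lowering $d_x$ by one and raising $d_{x'}$ by one is at least as common. Repeating this step leads to the constant sequence, so the claim proves the lemma.

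Group together the graphs that differ only in how the vertices outside $\{x,x'\}$ adjacent to exactly one of $x,x'$ are divided between $x$ and $x'$. Since $x$ and $x'$ lie in the same class, every such division of a graph in $\mathcal G_W$ stays in $\mathcal G_W$. It also preserves all other degrees. Consider a group in which $(d_x)$ occurs, with $m$ vertices to be divided, of which $i$ go to $x$. Then $i-(m-i)=d_x-d_{x'}\geq2$. In this group the old sequence occurs $\binom mi$ times, and the new one occurs $\binom m{i-1}\geq\binom mi$ times. Summing over the groups proves the claim.
\end{proof}

\subsection{The Two Bounds}
Let $\mathcal R$ be the set of all $d$-regular graphs on $[n]$, and let $\mathcal E=\{G\in\mathcal R:\tau(K,G)\geq1+\delta\}$. The measure $\PP_p$ is constant on $\mathcal R$, so, as in \cite{BD},
\begin{equation}\label{eq:conditioning}
\Psi=-\log\PP_p(\mathcal E)+\log\PP_p(\mathcal R).
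\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ldplower}]
Under $\PP_W$, the conditional probabilities in Lemma \ref{lem:martingale} are the entries of $W$ itself. By that lemma and Lemma \ref{lem:balance}, the graphs of $\mathcal R_W$ that are close to $W$ have $\PP_W$-measure at least $n^{-2n}-n^{-3n}\geq n^{-3n}$. For large $n$ they all lie in $\mathcal E$, by Lemma \ref{lem:counting}. So \eqref{eq:conditioning} and \eqref{eq:ratio} give $\Psi\leq-\log\PP_p(\mathcal E)\leq J(W)+3n\log n$, and \eqref{eq:J} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldpupper}]
The template with a single class has constant value $d/(n-1)$, and its value of $J$ is $O(n)$. Applying \eqref{eq:ratio} and Lemma \ref{lem:balance} to it gives $\PP_p(\mathcal R)\geq n^{-O(n)}$. Hence $-\log\PP_p(\mathcal E)\leq\Psi+O(n\log n)$ by \eqref{eq:conditioning}.

Let $G$ be uniform on $\mathcal E$, and define the random weighted graph $W$ as in Lemma \ref{lem:martingale}. The probability of the outcome $G$ is $\PP_p(G)/\PP_p(\mathcal E)$. It is also the product of the successive conditional probabilities. Taking logarithms,
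\[-\log\PP_p(\mathcal E)=\sum_{e\in G}\log\frac{W(e)}p+\sum_{e\notin G}\log\frac{1-W(e)}{1-p}.\]
Given the earlier pairs, the term belonging to $e$ has mean $I_p(W(e))$. Therefore
\[\E\,J(W)=-\log\PP_p(\mathcal E).\]
Both conclusions of Lemma \ref{lem:martingale} hold with probability $1-o(1)$, and $J(W)\geq0$. So there is an outcome for which they both hold and $J(W)\leq(1+o(1))\Psi+O(n\log n)$. For this outcome $W$ is nearly regular, because $\deg_G=p$ and $\eta\ll p^2$. Lemma \ref{lem:counting} gives $\tau(K,W)\geq1+\delta-o(1)$, and \eqref{eq:J} gives the entropy bound.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:gap}, \ref{thm:constant}, and \ref{thm:K0}]
We first pass to the $2$-core $K'$ of $K$, which is nonempty. Deleting a pendant edge divides both $\Hom(K,G_n^d)$ and $p^{e(K)}n^{v(K)}$ by $d$, or both by $dn$ if the edge is a whole component. So it does not change $\Psi$. It does not increase $2e(K)-v(K)$, so \eqref{eq:range} continues to hold. We have $0\leq\gamma(K')\leq\gamma(K)$. If $\gamma(K)>0$, then Lemma \ref{lem:rho} gives a subgraph of minimum degree at least $2$ attaining $\gamma(K)$, and it lies in $K'$. Hence $\gamma(K')=\gamma(K)$, and the two graphs have the same contributing subgraphs.

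We may thus assume Setup \ref{setup}. In Theorem \ref{thm:constant} and the second part of Theorem \ref{thm:gap} we have $\gamma>0$. For $K_0$, the range in Theorem \ref{thm:K0} is exactly \eqref{eq:range}. By \eqref{eq:room}, the error terms $O(n\log n)$ are $o(n^2p^{2+\gamma})$.

Fix $\delta'>\delta$, and apply Theorem \ref{thm:ldplower} to the templates that Theorem \ref{thm:varupper} provides for $\delta'$. Letting $\delta'$ decrease to $\delta$, and using the continuity in Lemma \ref{lem:rho}, gives all the upper bounds on $\Psi$.

In particular $\Psi$ is finite, so Theorem \ref{thm:ldpupper} provides a nearly regular $W$ with $\tau(K,W)\geq1+\delta-o(1)$ and
\[\frac{n^2}2I_p(W)\leq(1+o(1))\Psi+o(n^2p^{2+\gamma}).\]
The upper bounds just proved show that $I_p(W)\lesssim p^{2+\gamma}L$, and that $I_p(W)\lesssim p^3R$ when $K=K_0$. Parts (a), (b), and (c) of Theorem \ref{thm:varlower} now give the lower bounds on $\Psi$ in Theorems \ref{thm:gap}, \ref{thm:constant}, and \ref{thm:K0}, respectively.
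\end{proof}

\end{document}
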